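\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Nat{\mathfrak{Nat}} \def\Lie{\mathcal{L}{\it ie}}
\def\GL{{\rm GL}} \def\gl{\mathfrak{gl}}
\def\Hom{{\rm Hom}} \def\End{{\rm End}} \def\Sym{{\rm Sym}} \def\ad{{\rm ad}\,}
\def\bbC{\mathbb{C}} \def\ot{\otimes} \def\pa{\partial}
\def\gO{\mathfrak{O}} \def\gG{\mathfrak{G}} \def\gh{\mathfrak{h}}
\def\gn{\mathfrak{n}} \def\ga{\mathfrak{a}} \def\gu{\mathfrak{u}}
\def\cK{\mathcal{K}} \def\cN{\mathcal{N}} \def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}} \def\cF{\mathcal{F}} \def\cL{\mathcal{L}}

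\title[Natural operators outside the stable range]
{Natural operators on vector fields\\ outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study natural differential operators on vector fields in a fixed dimension $n$, with any number of arguments. We show that one natural function $\Delta$, depending only on $n$, turns every such operator into a Lie polynomial, and that the identities of the Lie algebra of vector fields have a finite basis up to the same factor. Operators with values in sufficiently twisted tensor bundles admit a finite presentation, and we count them by a closed formula. These results follow from vanishing and finiteness theorems for the Chevalley--Eilenberg complex of natural operators which are uniform in the number of arguments.
\end{abstract}

\maketitle

\section*{Introduction}

This paper grew out of the question of what remains of Markl's classification of natural operators on vector fields \cite[Theorem~5.1]{markl} when its stability assumption is dropped. That theorem concerns manifolds of dimension $n\geq d$. It says that each $d$-linear natural operator from vector fields to vector fields is a \emph{Lie polynomial}, that is, a linear combination of iterated brackets of its arguments, and that these polynomials satisfy only the relations of a free Lie algebra.

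On a given manifold this covers finitely many values of $d$, and both assertions fail later. The Lie algebra $W_n$ of formal vector fields satisfies nontrivial identities. There are also exotic operators, such as the $6$-commutator on surfaces \cite{dzh}, which are not Lie polynomials. To describe all operators in a fixed dimension is a basic case of Kirillov's problem \cite{kirillov}. We prove that both parts of Markl's theorem have versions in every dimension, at the price of a single universal factor.

\begin{main}
For each $n\geq1$ there is a nonzero function-valued natural operator $\Delta=\Delta(Z_1,\dots,Z_s)$ on vector fields on $n$-manifolds with the following properties.
\begin{itemize}
\item[(i)] For every $d$ and every natural operator $\gO(X_1,\dots,X_d)$ with values in vector fields, the product $\Delta(Z)\cdot\gO(X)$ is a Lie polynomial in the $Z$'s and $X$'s.
\item[(ii)] There is a Lie polynomial $H(Z;Y)$, equal to $\Delta(Z)\cdot Y$ on $n$-manifolds, and a finite set $\Phi$ of identities of $W_n$, such that a Lie polynomial $g(X)$ is an identity of $W_n$ if and only if $H(Z;g)$ is a consequence of $\Phi$.
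\end{itemize}
\end{main}

Thus the natural operators in dimension $n$ are exactly the quotients by $\Delta$ of the Lie polynomials divisible by $\Delta$. For operators with values in contravariant tensors twisted by $(\Lambda^nT)^{\ot N}$, $N\geq 3n^2+4n$, no factor is needed. They are all obtained by inserting Lie brackets into finitely many operators, subject to finitely many relations, and their number is given by a formula of Molien--Weyl type (Theorem~\ref{ample}). For every contravariant target, twisted or not, the complex of \cite{markl} has no cohomology above a degree that depends only on $n$, and it has a model with finitely many generators in each degree (Theorem~\ref{type}).

As far as we know, results for all $d$ were available only on the line. There the skew-symmetric operators were studied by Feigin and Fuchs \cite{ff}, the Lie polynomials were counted by Molev \cite{molev}, and Dotsenko, Mashurov and Sartayev \cite{dms} recently proved that (i) holds with $\Delta=1$. In higher dimensions, Grozman \cite{grozman} classified bilinear operators. The finiteness theorems of Katsylo and Timashev \cite{kt} and of Feigin, Kanel-Belov and Khoroshkin \cite{fkk} concern a fixed number of arguments.

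The Lie polynomials that act as multiplications by functions, from which $\Delta$ is built, come from the work of Razmyslov \cite{razmyslov}. With their help it is easy to clear the denominators of one operator at a time (Lemma~\ref{local}), but the factor then grows with the order of the operator. The point of the Main Theorem is that one factor serves for all operators. Its model is Razmyslov's theorem that the ring of generic matrices shares a nonzero ideal with its trace ring.

Our method replaces graphs by operadic Koszul duality. Natural operators form a right module over the Lie operad. Its generators and relations are governed by the cohomology of a Lie algebra of vector fields depending on odd parameters. We bound this cohomology by Kostant's theorem and an elementary inequality, and then prove that it is finite dimensional using local cohomology. Similar Lie algebras were studied by Khoroshkin \cite{khoroshkin} in connection with flags of foliations. The use of weights of one-parameter subgroups to kill local cohomology is borrowed from geometric invariant theory, see Teleman \cite{teleman}.

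We do \emph{not} prove that the operad of all natural operators on vector fields is finitely generated, nor that $\Delta$ can be removed from (ii). Remark~\ref{limits} explains the obstacle.

Sections~\ref{s1} and~\ref{s2} set up the complexes, and Sections~\ref{s3} and~\ref{s4} contain the two cohomological arguments. Their consequences are drawn in Section~\ref{s5}, and the Main Theorem is proved in Section~\ref{s6}.

\section{Natural operators and cohomology}\label{s1}

As in \cite{markl}, natural operators are assumed to be polynomial in the jets of their arguments. In Sections~\ref{s1}--\ref{s5} we complexify all vector spaces, which affects neither dimensions nor finite presentability. We fix $n\geq1$ and put
\[
V:=\bbC^n,\qquad N_0:=3n^2+4n .
\]

Let $W=W_n=\prod_{j\geq0}S^jV^*\ot V$, and let $L_1\subset W$ be the subalgebra defined by $j\geq2$. Duals are continuous, so
\[
W^*=\bigoplus_{j\geq0}S^jV\ot V^*,\qquad L_1^*=\bigoplus_{j\geq2}S^jV\ot V^* .
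\]

\begin{definition}
A finite-dimensional rational $\GL(V)$-module $E$ has \emph{level} $N\geq0$ if all coordinates of all its weights are at least $N$.
\end{definition}

The modules of level $0$ are the polynomial ones. They are the fibers of bundles of contravariant tensors, such as $E=\bbC$ for functions and $E=V$ for the tangent bundle $T$. Tensoring with $(\Lambda^nV)^{\ot N}$ raises the level by $N$. From now on, $E$ is polynomial.

Denote by $\Nat_E(d)$ the space of $d$-linear natural operators from vector fields to the bundle with fiber $E$. By \cite[Theorem~2.2]{markl}, it is the zeroth cohomology of
\begin{equation}\label{C}
C^*_E(d):=\big(\Lambda^*L_1^*\ot (W^*)^{\ot d}\ot E\big)^{\GL(V)},
\end{equation}
with the Chevalley--Eilenberg differential of $L_1$, which acts trivially on $E$. The complex \eqref{C} is finite dimensional. Indeed, scalar matrices act with weights $\geq-1$ on $W^*$ and $\geq1$ on $L_1^*$, with finite-dimensional weight spaces.

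\begin{example}\label{H1}
The complex \eqref{C} may have cohomology in positive degrees. Take $n=2$, $d=4$ and $E=\bbC$. A count of $\mathfrak{sl}_2$-invariants shows that the cochains skew-symmetric in the four arguments have dimensions $8$, $11$ and $2$ in degrees $0$, $1$ and $2$, and vanish in higher degrees. The Euler characteristic is $-1$, so $H^1\neq0$.
\end{example}

Inserting Lie monomials into the arguments makes $\Nat_E=\{\Nat_E(d)\}_{d\geq0}$ a right module over the operad $\Lie$. Since the bracket of $W$ is invariant, $C_E^*$ is a complex of such modules. Below, \emph{module} means right $\Lie$-module, unless a group or a ring is specified.

We identify a collection $M=\{M(d)\}$ of $\Sigma_d$-modules with the functor
\[
M(U):=\bigoplus_d M(d)\ot_{\Sigma_d}U^{\ot d}
\]
of a graded vector space $U$. For instance, $\Nat_E(U)$ consists of all polynomial natural operators whose variables form a basis of $U$. We call $M$ \emph{finite dimensional} if $\bigoplus_dM(d)$ is.

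The free module on a collection $G$ is $G\circ\Lie$. Its value on $U$ is $G(\cL(U))$, where $\cL(U)$ is the free Lie algebra. A module is \emph{finitely presented} if it is the cokernel of a map between free modules on finite-dimensional collections.

\section{The Koszul complex}\label{s2}

The \emph{Koszul complex} of a module $M$ is the collection $K(M)$ with
\[
K(M)(U):=M\Big(\bigoplus_{p\geq1}\Lambda^pU\Big),\qquad \Lambda^pU \text{ placed in degree } 1-p .
\]
Its differential splits one exterior power into two and inserts the bracket into the corresponding slot of $M$. In degree $-i$, the space $K(M)(d)$ is a sum of copies of $M(d-i)$, and in degree $0$ it is $M(d)$. The group $H^0K(M)$ is the quotient of $M$ by the elements obtained by inserting a bracket.

The functor $K$ is exact. Since $\Lie$ is a Koszul operad, $K(G\circ\Lie)$ is quasi-isomorphic to $G$; see \cite{gk,fresse}. For a complex $C$ of modules, $K(C)$ denotes the total complex.

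\begin{lemma}\label{koszul}
Let $C$ be a complex of modules and $M$ a module.
\begin{itemize}
\item[(i)] If $H^tK(C)=0$ for all $t>t_0$, then $H^qC=0$ for all $q>t_0$.
\item[(ii)] $C$ is quasi-isomorphic to a complex of free modules whose generators in degree $t$ form the collection $H^tK(C)$.
\item[(iii)] If $H^0K(M)$ and $H^{-1}K(M)$ are finite dimensional, then $M$ is finitely presented.
\end{itemize}
\end{lemma}

\begin{proof}
The complex $C(d)$ is a subcomplex of $K(C)(d)$. The quotient is filtered by copies of the complexes $C(d-i)$, $i\geq1$, with degrees lowered by $i$. If (i) holds in arities less than $d$, this quotient has no cohomology in degrees $\geq t_0$. The long exact sequence then gives (i) in arity $d$.

For (ii), suppose that $F\to C$ is a quasi-isomorphism in arities less than $d$, with $F$ free on generators of such arities. By the filtration just described, the cone of $F(d)\to C(d)$ is quasi-isomorphic to the cone of $K(F)(d)\to K(C)(d)$. The complex $K(F)(d)$ is acyclic, so adjoining $H^*K(C)(d)$ as new generators kills the cohomology of the cone in arity $d$. Continue by induction.

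For (iii), note that lifts of $H^0K(M)$ generate $M$, by induction on the arity. Let $F\to M$ be a surjection from a finitely generated free module, with kernel $M'$. The exact sequence $H^{-1}K(M)\to H^0K(M')\to H^0K(F)$ shows that $M'$ is finitely generated.
\end{proof}

Let us make $\cK_E:=K(C_E^*)$ explicit. For a graded space $\Theta$ with linear coordinates $\theta$, let $\gG(\Theta)$ be the graded Lie algebra of vector fields
\[
\sum_{i=1}^n f^i(x,\theta)\,\pa_i,\qquad \pa_i=\pa/\pa x^i,\quad f^i(0,0)=0,
\]
on $V\times\Theta$. Let $\gG_p$ be its part with $f^i$ homogeneous of polynomial degree $p$. Then $[\gG_p,\gG_q]\subset\gG_{p+q-1}$, and $\gG_1$ is the semidirect sum of $\gl(V)$ and the abelian algebra $\gn:=\Theta^*\ot V$.

Take for $\Theta$ the space $U$ placed in degree $-1$, so that the $\theta$'s have degree $1$. Then $\gn\oplus\gG_{\geq2}=L_1\ltimes(\Lambda^{\geq1}U^*\ot W)$. Comparing the definitions, we get
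\begin{equation}\label{K}
\cK_E(U)=\big(C^*(\gn\oplus\gG_{\geq2})\ot E\big)^{\GL(V)},
\end{equation}
where $C^*$ denotes Chevalley--Eilenberg cochains. The cochain dual to $x^\alpha\theta^I\pa_i$ has degree $1-|I|$ and arity $|I|$. The bracket of $\Lambda^{\geq1}U^*\ot W$ gives the Koszul differential, and the brackets involving $L_1$ give the differential of $C_E^*$.

The central result of the paper is the following.

\begin{theorem}\label{core}
Let $E$ have level $N$.
\begin{itemize}
\item[(i)] $H^t\cK_E=0$ for $t>\max\{0,\frac n2(N_0-N)\}$.
\item[(ii)] For each $t$, the collection $H^t\cK_E$ is finite dimensional.
\end{itemize}
\end{theorem}

Part (i) is contained in Proposition~\ref{rows} below. That proposition also shows that $H^t\cK_E$ is a sum of Schur functors $S_\lambda$ whose diagrams have at most $r$ rows, for some $r$. None of these vanishes on $\bbC^r$, so (ii) will follow from Proposition~\ref{fixed}.

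\section{Vanishing of cohomology}\label{s3}

\begin{proposition}\label{rows}
Let $E$ have level $N$, and suppose that $S_\lambda$ occurs in $H^t\cK_E$. Then $t\leq\max\{0,\frac n2(N_0-N)\}$, and the number of rows of $\lambda$ is bounded in terms of $n$ and $t$.
\end{proposition}

\begin{proof}
Put $d:=|\lambda|$. The right hand side of \eqref{K} is a polynomial functor of the graded space $\Theta$, so we may also evaluate it on a space $B$ placed in degree $0$. This transposes Young diagrams and raises the degree by $d$ in arity $d$. Thus $S_\tau B$, where $\tau$ is the transpose of $\lambda$, occurs in degree $t+d$ in the cohomology of
\begin{equation}\label{even}
\Big(\Lambda^*\gn^*\ot\Lambda^*\big(S^{\geq2}(V\oplus B)\ot V^*\big)\ot E\Big)^{\GL(V)},
\qquad \gn=\Hom(B,V).
\end{equation}
We take $k:=\dim B\geq d+4n$.

Filter \eqref{even} by the degree $m$ in the second exterior algebra. The induced differential is that of the abelian Lie algebra $\gn\subset\gl(V\oplus B)$, which acts on the factors $S^p(V\oplus B)$ only. Under $\GL(V\oplus B)\times\GL(V)$, the space
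\[
\Lambda^m\big(S^{\geq2}(V\oplus B)\ot V^*\big)
\]
is a sum of modules $S_\mu(V\oplus B)\ot S_\nu V^*$.

We now use Kostant's theorem \cite[Theorem~5.14]{kostant}. It says that $H^\ell(\gn;S_\mu(V\oplus B))$ is a direct sum over the sets $P=\{p_1<\dots<p_n\}\subset\{1,\dots,n+k\}$ with $\sum_i(p_i-i)=\ell$. The summand for $P$ is the product of the irreducible $\GL(V)$-module $V_\kappa$ with highest weight
\[
\kappa_i=\mu_{p_i}-(p_i-i)
\]
and the Schur module of $B$ whose rows have lengths $\mu_q+\#\{i:p_i>q\}$, $q\notin P$.

Consequently there are $m,\mu,\nu$ and $P$ for which these rows form $\tau$, the sum $\ell+m$ equals $t+d$, and $S_\nu V$ occurs in $V_\kappa\ot E$. The last condition implies that $\nu-\kappa$ is a weight of $E$, hence
\begin{equation}\label{net}
\mu_{p_i}-\nu_i\leq p_i-i-N,\qquad 1\leq i\leq n.
\end{equation}

The weight $(\mu,-\nu)$ is carried by a monomial in the exterior algebra. So there is a set $\Gamma$ of $m$ \emph{distinct} pairs $(\gamma,o)$, with $\gamma\in\mathbb{N}^{n+k}$, $|\gamma|\geq2$ and $1\leq o\leq n$, such that $\sum_\Gamma\gamma=\mu$ and exactly $\nu_i$ pairs have $o=i$. Since $d=|\mu|-\sum_i\mu_{p_i}+\ell$, we get
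\begin{equation}\label{t}
t=\sum_\Gamma(1-|\gamma|)+\sum_{i=1}^n\mu_{p_i}.
\end{equation}

The sequence $p_i-i$ is nondecreasing. Let $j\in\{0,\dots,n\}$ be the number of its terms that are less than $4n$. Put $J:=\{p_1,\dots,p_j\}$, and let $J'$ consist of the first $4n$ positive integers outside $J$. If $i>j$, then $p_i$ exceeds all elements of $J'$. As $\mu$ is a partition,
\begin{equation}\label{average}
\sum_{i>j}\mu_{p_i}\leq\frac14\sum_{q\in J'}\mu_q .
\end{equation}

For $(\gamma,o)\in\Gamma$ put
\[
a:=\sum_{q\in J}\gamma_q,\qquad b:=\sum_{q\in J'}\gamma_q,\qquad c:=|\gamma|-a\geq b,
\]
and let $\epsilon:=1$ if $o\leq j$ and $\epsilon:=0$ otherwise. By \eqref{t} and \eqref{average}, $t\leq\sum_\Gamma(1-c+b/4)$. By \eqref{net}, $\sum_\Gamma(a-\epsilon)\leq j(4n-N)$. Therefore
\begin{equation}\label{phi}
t\leq\sum_\Gamma\varphi+\frac j2(4n-N),\qquad\text{where }\ \varphi:=1-\frac a2-c+\frac b4+\frac\epsilon2 .
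\end{equation}

Since $a+c\geq2$, the pairs with $\varphi\geq0$ are the following:
\[
\begin{array}{lll}
(1)& a=2,\ c=0, & \varphi=\epsilon/2,\\
(2)& a=3,\ c=0,\ \epsilon=1, & \varphi=0,\\
(3)& a=c=1,\ \epsilon=1, & \varphi=b/4,\\
(4)& a=0,\ b=c=2,\ \epsilon=1, & \varphi=0 .
\end{array}
\]
All other pairs have $\varphi\leq-1/4$. There are at most $j^2(j+1)/2$ pairs with $\varphi=1/2$ and at most $4nj^2$ pairs with $\varphi=1/4$. The positive values of $\varphi$ thus add up to at most $\frac32n^2j$, and \eqref{phi} gives
\begin{equation}\label{slack}
t+\sum_{\varphi<0}|\varphi|\leq\frac j2(N_0-N).
\end{equation}
This proves the first assertion.

For the second one, fix $q\notin J$. Pairs of types (1) and (2) do not contribute to $\mu_q$. Pairs of type (3) contribute at most $n^2$, and pairs of type (4) at most $n(4n+1)$. For a pair with $\varphi<0$, the inequalities $\varphi\leq\frac32-\frac34c$ and $|\varphi|\geq\frac14$ give $\gamma_q\leq c\leq10|\varphi|$. By \eqref{slack},
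\[
\mu_q\leq5n^2+n+10\big(\tfrac n2N_0-t\big).
\]
The number of rows of $\lambda$ is $\tau_1$, which is at most $n+\max_{q\notin P}\mu_q$.
\end{proof}

\section{Finiteness of cohomology}\label{s4}

In this section $U$ is a fixed finite-dimensional vector space.

\begin{proposition}\label{fixed}
For each $t$, the space $H^t\cK_E(U)$ is finite dimensional.
\end{proposition}

The proposition will follow from Lemma~\ref{fiber}, for which we need some notation. Choose a subspace $U_0\subset U$ of dimension $k$ and a decomposition $V=V'\oplus Q$. Let $y$ denote the coordinates on $Q$, and let $\theta^1,\dots,\theta^k$ be the odd coordinates belonging to $U_0$. The fields
\[
y^\alpha\theta^I\pa_i,\qquad |\alpha|+|I|\geq2,\quad I\subset\{1,\dots,k\},\quad1\leq i\leq n,
\]
span a subalgebra $\gh\subset\gG_{\geq2}$, on which $\GL(Q)$ acts. We choose the basis $\pa_i$ compatible with the decomposition of $V$, and we call the dual cochains \emph{generators}.

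\begin{lemma}\label{fiber}
Let $F$ be a finite-dimensional polynomial $\GL(Q)$-module, homogeneous of degree $f$. Then
\[
\mathcal{H}:=\big(H^s(\gh)\ot(\det Q)^{\ot k}\ot F\big)^{\GL(Q)}
\]
is finite dimensional for each $s$, and it vanishes if $f>-s$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{fixed}, assuming the lemma]
Let $\widetilde\cK$ be the complex in \eqref{K} before taking invariants. The cochains dual to $\gn$ are cocycles of degree $0$. They are the linear coordinates on $Z:=\Hom(U,V)$. So $\widetilde\cK$ is a $\GL(U)\times\GL(V)$-equivariant complex of $\cO(Z)$-modules. Giving $\gG_p^*$ the weight $p-1$ splits it into bounded complexes of free modules of finite rank, and what follows is applied to each of them.

Let $Z_r\subset Z$ be the set of maps of rank $r$. It is a single orbit of $\GL(U)\times\GL(V)$; let $c_r$ be its codimension and $\cN$ its normal bundle. We use the spectral sequence of local cohomology for this finite stratification \cite{hartshorne}. The only nonzero local cohomology sheaf of $\cO$ along $Z_r$ is in degree $c_r$. It is filtered by the order of the pole, with quotients $\det\cN\ot S^j\cN$, $j\geq0$. Hence $H^t\cK_E(U)$ is assembled from subquotients of the spaces
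\begin{equation}\label{pieces}
H^a\big(Z_r,\ \mathcal{H}^s_r\ot\det\cN\ot S^j\cN\big)^{\GL(V)},\qquad a+s+c_r=t,
\end{equation}
where $\mathcal{H}^s_r$ is the $s$th cohomology sheaf of $\widetilde\cK|_{Z_r}$. By homogeneity, it is a sum of vector bundles.

Fix $z\in Z_r$. Put $U_0:=\ker z$ and $V':={\rm im}\,z$, and choose a complement $Q$ of $V'$. Then $\cN_z=U_0^*\ot Q$, so $\det\cN_z=(\det Q)^{\ot k}$ as a $\GL(Q)$-module.

The fiber of $\widetilde\cK$ at $z$ is $E$ tensored with the cochain complex of the dg Lie algebra $(\gG_{\geq2},[z,-])$. Here $z$ is viewed as a vector field of degree $1$. In suitable coordinates it equals $\sum_{i\leq r}\vartheta^i\pa_i$, where the $\vartheta^i$ are odd coordinates complementary to $\theta^1,\dots,\theta^k$. It acts on the coefficients of vector fields as the de Rham differential in $x^1,\dots,x^r$. By the Poincar\'e lemma, the inclusion $(\gh,0)\subset(\gG_{\geq2},[z,-])$ is a quasi-isomorphism in each polynomial degree. The fiber of $\mathcal{H}^s_r$ is therefore $H^s(\gh)\ot E$.

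Taking the kernel maps $Z_r$ onto a Grassmannian of $U$. The fiber is $\GL(V)/R$, where $R=\GL(Q)\ltimes\gu$ and $\gu=\Hom(Q,V')$. The $\GL(V)$-invariant cohomology of an equivariant bundle on $\GL(V)/R$ is the rational cohomology of $R$ with coefficients in the fiber of the bundle. It is computed by the $\GL(Q)$-invariant cochains of $\gu$. By the Leray spectral sequence, \eqref{pieces} is thus assembled from the cohomology of homogeneous bundles on the Grassmannian whose fibers are subquotients of
\begin{equation}\label{fibers}
\big(H^s(\gh)\ot(\det Q)^{\ot k}\ot E\ot S^j(U_0^*\ot Q)\ot\Lambda^b\gu^*\big)^{\GL(Q)} .
\end{equation}

The number $a$ is bounded by $\dim Z_r$, and $b$ by $\dim\gu$. So only finitely many triples $(r,s,b)$ occur for a given $t$. The last three factors in \eqref{fibers} form a polynomial $\GL(Q)$-module with components of degrees $\geq j$. By Lemma~\ref{fiber}, the sum of the spaces \eqref{fibers} over all $j$ is finite dimensional. Since the Grassmannian is projective, the proposition follows.
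\end{proof}

\begin{proof}[Proof of Lemma~\ref{fiber}]
We show that $\mathcal{H}$ is a finitely generated module over a ring of matrix invariants, and that it is supported at the origin.

\medskip
\emph{Step 1: finite generation.}
Let $\omega$ be the weight under the scalar matrices of $\GL(Q)$. Put $e_i:=1$ if $\pa_i\in Q$ and $e_i:=0$ otherwise. The generator dual to $y^\alpha\theta^I\pa_i$ has $\omega=|\alpha|-e_i$, so
\begin{equation}\label{defect}
\omega-\deg=|\alpha|+|I|-1-e_i\geq0 .
\end{equation}
Only the cochains with $\omega=-f-k\dim Q$ contribute to $\mathcal{H}$. By \eqref{defect} there are none of degree $s$ if $f>-s$.

Each value of \eqref{defect} is taken by finitely many generators. It vanishes only on the generators dual to quadratic fields with $\pa_i\in Q$, and all of these are cocycles. Those with $|I|=0$ or $|I|=2$ are odd. Those with $|I|=1$ have $\omega=\deg=0$, and they are the linear coordinates on the space
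\[
\ga:=\Hom(U_0,\gl(Q))
\]
of $k$-tuples $B=(B_1,\dots,B_k)$ of matrices.

It follows that $C^*(\gh)$ is a complex of $\cO(\ga)$-modules which is finitely generated for fixed degree and fixed $\omega$. Since $\GL(Q)$ is reductive, $\mathcal{H}$ is a finitely generated module over the finitely generated ring $\cO(\ga)^{\GL(Q)}$. It remains to show that each $h\in\mathcal{H}$, viewed as a section of a coherent sheaf on $\ga$, is supported on tuples of commuting nilpotent matrices. Indeed, all invariants without constant term vanish on such tuples, so a power of each of them annihilates $\mathcal{H}$.

\medskip
\emph{Step 2: the matrices commute.}
Consider the generator dual to $y^a\theta^u\theta^v\pa_i$ with $\pa_i\in Q$. Its differential is, up to sign, an entry of $[B_u,B_v]$ plus a sum of products of two odd generators. Such a sum is nilpotent. So the entries of $[B_u,B_v]$ are nilpotent in $H^*(\gh)$, and $h$ is supported on commuting tuples.

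\medskip
\emph{Step 3: the matrices are nilpotent.}
Let $A\in\ga$ have a component which is not nilpotent, say $A_1$. We show that $h$ vanishes near $A$. Write $Q=Q_0\oplus Q_1$, with $A_1$ nilpotent on $Q_0$ and invertible on $Q_1\neq0$. Put
\[
S:=\{B\in\ga:\ B_1Q_0\subset Q_0,\ B_1Q_1\subset Q_1\}.
\]
The operator $\ad A_1$ is invertible on the off-diagonal blocks. Hence the action map $\GL(Q)\times S\to\ga$ is smooth, and therefore flat, at $(1,A)$.

Represent $h$ by an invariant cocycle. Its pullback to $\GL(Q)\times S$ is determined by its restriction to $S$. By flatness, it suffices to prove that this restriction is a coboundary near $A$.

Let $R_1$ be the local ring at $A_1$ of the space of block-diagonal matrices $B_1$. Let $C'$ be the restriction of $C^*(\gh)$ to $S$, with scalars extended to $R_1$. It is the free graded commutative $R_1$-algebra on all generators except the entries of $B_1$. The group $\bbC^*$ which scales $Q_1$ and fixes $Q_0$ acts on $C'$, trivially on $R_1$. We claim that
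\begin{equation}\label{claim}
\text{all weights of $\bbC^*$ in $H^*(C')$ are at least $-(k-1)\dim Q_1$.}
\end{equation}
The weight of $(\det Q)^{\ot k}$ is $k\dim Q_1$, and the weights of $F$ are nonnegative. So \eqref{claim} implies that $H^*(C')\ot(\det Q)^{\ot k}\ot F$ has no nonzero $\bbC^*$-invariants. The restriction of our cocycle is $\bbC^*$-invariant, hence a coboundary, as required.

To prove \eqref{claim}, grade $C'$ by the number of its generators that involve $\theta^1$. The differential is the sum of a part preserving this number and a part $D$ lowering it by one. The latter is dual to the bracket with the field $\theta^1B_1$. We obtain a bicomplex, with finitely many nonzero terms for fixed $\omega$ and total degree. So it is enough to prove \eqref{claim} for the cohomology of $D$.

The derivation $D$ is $R_1$-linear and preserves the span of the generators. For fields $w$ of polynomial degree $\geq2$ not involving $\theta^1$, it maps the generators dual to $\theta^1w$ to the generators dual to $w$, by the transpose of $\pm\ad B_1$. It kills all other generators.

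Every generator has $\bbC^*$-weight $\geq-1$. The weight is $-1$ exactly when $\pa_i\in Q_1$ and $y^\alpha$ involves only coordinates on $Q_0$. On the fields of this kind with given $|\alpha|$ and $I$, the eigenvalues of $\ad A_1$ are, up to sign, those of $A_1$ on $Q_1$. So $\ad B_1$ is invertible on them over $R_1$, and the generators of weight $-1$ form contractible pairs, except for those dual to $\theta^1w$ with $w$ linear.

If $w=y^a\pa_i$, such a generator is an off-diagonal entry of $B_1$, which is zero on $S$. What remains are the generators dual to $\theta^1\theta^v\pa_i$, with $v\geq2$ and $\pa_i\in Q_1$. They are odd, and there are $(k-1)\dim Q_1$ of them. Contractible pairs do not contribute to the cohomology of a free graded commutative algebra in characteristic zero, and \eqref{claim} follows.
\end{proof}

The proof of Theorem~\ref{core} is now complete.

\section{Structure of the space of natural operators}\label{s5}

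Theorem~\ref{core} and Lemma~\ref{koszul}(i),(ii) immediately give the following statement. It applies, in particular, to operators with values in vector fields or in functions.

\begin{theorem}\label{type}
Let $E$ be a polynomial $\GL(V)$-module. Then $H^qC_E^*(d)=0$ for all $d$ and all $q>\frac n2N_0$. Moreover, $C_E^*$ is quasi-isomorphic to a bounded above complex of free right $\Lie$-modules, each of which is finitely generated.
\end{theorem}

If the level is high enough, the operators themselves can be classified. Let $\chi_E(x_1,\dots,x_n)$ be the character of $E$.

\begin{theorem}\label{ample}
Let $E$ have level $N_0=3n^2+4n$. Then $H^qC_E^*(d)=0$ for all $d$ and all $q>0$, and the right $\Lie$-module $\Nat_E$ is finitely presented. For every $d$, the dimension of $\Nat_E(d)$ is the constant term of
\begin{equation}\label{formula}
\frac{\chi_E(x)}{n!}\ \prod_{i\neq j}\Big(1-\frac{x_i}{x_j}\Big)\
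\bigg(\frac{\sum_ix_i^{-1}}{\prod_i(1-x_i)}\bigg)^{d}\
\prod_{i=1}^n\prod_{|\alpha|\geq2}\Big(1-\frac{x^\alpha}{x_i}\Big),
\end{equation}
expanded in increasing total degree.
\end{theorem}

\begin{proof}
The vanishing follows from Theorem~\ref{core}(i) and Lemma~\ref{koszul}(i). The inclusion $\Nat_E\subset C_E^*$ is therefore a quasi-isomorphism, and $H^tK(\Nat_E)=H^t\cK_E$. By Theorem~\ref{core}(ii) and Lemma~\ref{koszul}(iii), $\Nat_E$ is finitely presented.

The dimension of $\Nat_E(d)$ equals the Euler characteristic of \eqref{C}. The fraction raised to the power $d$ in \eqref{formula} is the character of $W^*$, and the last product is the alternating character of $\Lambda^*L_1^*$. So \eqref{formula} follows from Weyl's integration formula.
\end{proof}

\begin{remark}
For $n=1$ and $E=V^{\ot N}$, the constant term of \eqref{formula} is the coefficient of $x^{d-N}$ in $\prod_{j=1}^d(1-x^j)/(1-x)$. This is the number of permutations of $d$ letters with $d-N$ inversions. For $N=1$ it is the number found in \cite{molev,dms}, so the bound $N_0$ is not sharp. By Example~\ref{H1}, however, some assumption on the level is necessary.
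\end{remark}

\section{Operations on vector fields}\label{s6}

We return to real coefficients. Operators need not be multilinear in this section, and we regard them as differential polynomials in countably many vector field variables. Two Lie polynomials define the same operator exactly when their difference is an identity of $W_n$.

\begin{definition}
A function-valued natural operator $z$ is \emph{central} if $z\cdot Y$ is a Lie polynomial, where $Y$ is a new variable. We denote by $\cZ$ the set of central operators.
\end{definition}

If $z\in\cZ$ and $w$ is a Lie polynomial, then $z\cdot w$ is a Lie polynomial. So $\cZ$ is a ring. The formula
\[
X(z)\,Y=[X,zY]-z[X,Y]
\]
shows that $\cZ$ is closed under differentiation along each variable $X$.

The existence of nonconstant central operators goes back to Razmyslov. We derive it from the following case of \cite[Theorem~12.1]{razmyslov}. If $\mathfrak g$ is a simple complex Lie algebra of dimension $m$, then for some $r\geq1$ there is a multilinear associative polynomial in $r$ groups of $m$ variables, skew-symmetric in each group, which does not vanish identically on $\ad\mathfrak g$.

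\begin{lemma}\label{central}
There is a nonzero multilinear central operator of positive degree.
\end{lemma}

\begin{proof}
Apply the theorem just quoted to $\mathfrak g=\mathfrak{sl}_{n+1}$, so that $m=n^2+2n$. The resulting polynomial $f$ may be taken with rational coefficients. The projective vector fields form a copy of $\mathfrak{sl}_{n+1}$ in $W_n$. Hence the operator $f(\ad X_1,\dots,\ad X_{rm})Y$ is nonzero.

Each monomial of its local formula contains $rm$ differentiations in total. By skew-symmetry, the variables of one group enter through distinct jet coordinates. There are only $n$ such coordinates of order $0$ and $n^2$ of order $1$. So each group uses at least $n^2+2n=m$ differentiations, and $Y$ is not differentiated.

Consider all multilinear associative polynomials of positive degree in the operators $\ad X_i$ that have order zero in this sense. Their values at the origin span a nonzero subspace of the $n\times n$ matrices. It is stable under conjugation. It is also closed under multiplication, since we may multiply polynomials in disjoint variables. So it consists either of the scalar matrices or of all matrices.

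In the first case $f$ itself acts as multiplication by a function. In the second case, substitute suitable polynomials of order zero, in disjoint variables, into a multilinear central polynomial for $n\times n$ matrices \cite{formanek}.
\end{proof}

Let $z_1,\dots,z_n$ be copies of the operator of Lemma~\ref{central} in disjoint sets of variables. Let $Z_1,\dots,Z_n$ be further variables, and denote the list of all these variables by $Z=(Z_1,\dots,Z_s)$. Put
\[
\Omega:=dz_1\wedge\dots\wedge dz_n,\qquad
J:=\Omega(Z_1,\dots,Z_n)=\det\big(Z_a(z_b)\big)\in\cZ .
\]
The total derivative of a nonconstant differential polynomial is nonzero, so $dz_b\neq0$. By $\GL_n$-equivariance, $dz_b$ takes every nonzero covector as a value at the origin. The $z_b$ depend on disjoint variables, hence $\Omega\neq0$ and $J\neq0$.

\begin{lemma}\label{local}
Let $g(Y_1,\dots,Y_e)$ be a natural operator with values in $T\ot(\Lambda^nT)^{\ot N}$. Then the vector field $J^m\,\Omega^N\cdot g$ is a Lie polynomial in $Z$ and the $Y$'s for all sufficiently large $m$.
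\end{lemma}

\begin{proof}
At a point where $J\neq0$, the functions $z_1,\dots,z_n$ are local coordinates. By Cramer's rule, $\pa/\pa z_b$ is a linear combination of $Z_1,\dots,Z_n$ with coefficients in $\cZ[J^{-1}]$. In particular, it preserves the ring $\cZ[J^{-1}]$. The components of $Y_u$ in these coordinates are the functions $Y_u(z_b)\in\cZ$. So all their partial derivatives lie in $\cZ[J^{-1}]$.

Since $g$ is natural, its local formula may be applied in the coordinates $z_b$. This gives
\[
\Omega^N\cdot g=\sum_bP_b\,\pa/\pa z_b,\qquad P_b\in\cZ[J^{-1}].
\]
Hence, for large $m$, we have $J^m\Omega^N\cdot g=\sum_ac_aZ_a$ with $c_a\in\cZ$, which is a Lie polynomial. This equality of differential polynomials holds on the open set of jets where $J\neq0$, and therefore everywhere.
\end{proof}

The exponent in Lemma~\ref{local} depends on $g$. Theorem~\ref{ample} removes this dependence.

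\begin{proof}[Proof of the Main Theorem]
Put $N:=N_0$ and $E:=V\ot(\Lambda^nV)^{\ot N}$. By Theorem~\ref{ample}, the module $\Nat_E$ is generated by finitely many multilinear operators $g_1,\dots,g_l$, of arities $d_1,\dots,d_l$.

Let $\cL$ be the free Lie algebra on all our variables, and put $\cF:=\bigoplus_i\cL^{\ot d_i}$. Define a linear map $\pi$ from $\cF$ to the $E$-valued natural operators by
\[
\pi(w_1\ot\dots\ot w_{d_i}):=g_i(w_1,\dots,w_{d_i}).
\]
It is surjective. Since $\Nat_E$ is finitely presented, $\ker\pi$ is spanned by the substitution instances of finitely many multilinear elements $\rho_1,\dots,\rho_r$. We write these in variables different from $Z$.

By Lemma~\ref{local}, there are an integer $m$ and Lie polynomials $G_i(Z;Y_1,\dots,Y_{d_i})$, multilinear in the $Y$'s, which represent $J^m\Omega^N\cdot g_i$ for $1\leq i\leq l$. Define $\psi:\cF\to\cL$ by
\[
\psi(w_1\ot\dots\ot w_{d_i}):=G_i(Z;w_1,\dots,w_{d_i}).
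\]
Then, on $n$-manifolds,
\begin{equation}\label{psi}
\psi(h)=J^m\,\Omega^N\cdot\pi(h)\qquad\text{for every }h\in\cF .
\end{equation}
We claim that $\Delta:=J^{m+N}$ has the required properties.

\medskip
(i) Let $\gO$ be a natural operator with values in vector fields. The $E$-valued operator $\gO\ot(Z_1\wedge\dots\wedge Z_n)^{\ot N}$ equals $\pi(h)$ for some $h\in\cF$. By \eqref{psi}, the Lie polynomial $\psi(h)$ represents $J^{m+N}\gO$.

\medskip
(ii) Put $\Phi:=\{\psi(\rho_1),\dots,\psi(\rho_r)\}$. By \eqref{psi}, these are identities of $W_n$. The map $\psi$ takes each substitution instance of $\rho_j$ to a substitution instance of $\psi(\rho_j)$. So all elements of $\psi(\ker\pi)$ are consequences of $\Phi$.

Choose $h(Y)\in\cF$, linear in $Y$, such that
\[
\pi(h(Y))=Y\ot(Z_1\wedge\dots\wedge Z_n)^{\ot N},
\]
and put $H(Z;Y):=\psi(h(Y))$. By \eqref{psi}, $H$ represents $\Delta\cdot Y$.

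If $g$ is an identity of $W_n$, then $h(g)\in\ker\pi$. Hence $H(Z;g)=\psi(h(g))$ is a consequence of $\Phi$. Conversely, if $H(Z;g)$ is a consequence of $\Phi$, then $\Delta\cdot g=0$ on $n$-manifolds. The ring of differential polynomials has no zero divisors, so $g$ is an identity of $W_n$.
\end{proof}

Let $c_n(d)$ be the dimension of the space of $d$-linear Lie polynomials modulo the identities of $W_n$. Multiplication by the full polarization of $\Delta$ is injective, so part (i) has the following consequence.

\begin{corollary}
There is a number $e$, depending only on $n$, such that
\[
c_n(d)\leq\dim\Nat_V(d)\leq c_n(d+e)\qquad\text{for all }d .
\]
\end{corollary}

\begin{example}
The factor $\Delta$ cannot in general be omitted from (i). On surfaces, the alternating sum of all compositions of six vector fields is again a vector field, and it is not identically zero \cite{dzh}. This operator is not a Lie polynomial, because the total antisymmetrization of a multilinear Lie polynomial of degree at least $3$ vanishes.
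\end{example}

\begin{remark}\label{limits}
Our proof gives no explicit value for the exponent $m$. It also leaves open whether $\Nat_V$ itself is finitely generated. By Theorem~\ref{type}, $\Nat_V$ is the zeroth cohomology of a complex of finitely generated free modules. But this complex may have cohomology in positive degrees, and we do not know that kernels of maps between finitely generated free right $\Lie$-modules are finitely generated. The twist by $(\Lambda^nT)^{\ot N_0}$ removes the higher cohomology, and $\Delta$ is the factor needed to undo the twist.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dms} V.~Dotsenko, F.~Mashurov and B.~Sartayev, \emph{Invariant operations on vector fields on the line are Lie polynomials}, arXiv:2611.11900.

\bibitem{dzh} A.~S. Dzhumadil'daev, \emph{$N$-commutators}, Comment. Math. Helv. 79 (2004), 516--553.

\bibitem{ff} B.~L. Feigin and D.~B. Fuchs, \emph{Invariant skew-symmetric differential operators on the line and Verma modules over the Virasoro algebra}, Funct. Anal. Appl. 16 (1982), 114--126.

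\bibitem{fkk} B.~Feigin, A.~Kanel-Belov and A.~Khoroshkin, \emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields}, arXiv:2211.08510.

\bibitem{formanek} E.~Formanek, \emph{Central polynomials for matrix rings}, J. Algebra 23 (1972), 129--132.

\bibitem{fresse} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004), 115--215.

\bibitem{gk} V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994), 203--272.

\bibitem{grozman} P.~Grozman, \emph{Classification of bilinear invariant operators on tensor fields}, Funct. Anal. Appl. 14 (1980), 127--128.

\bibitem{hartshorne} R.~Hartshorne, \emph{Local cohomology}, Lecture Notes in Math. 41, Springer, 1967.

\bibitem{kt} P.~I. Katsylo and D.~A. Timashev, \emph{Natural differential operations on manifolds: an algebraic approach}, arXiv:math/0607074.

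\bibitem{khoroshkin} A.~Khoroshkin, \emph{Characteristic classes of flags of foliations and Lie algebra cohomology}, Transform. Groups 21 (2016), 479--518.

\bibitem{kirillov} A.~A. Kirillov, \emph{Invariant operators on geometric quantities}, J. Soviet Math. 18 (1982), 1--21.

\bibitem{kostant} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{markl} M.~Markl, \emph{Natural differential operators and graph complexes}, Differential Geom. Appl. 27 (2009), 257--278; arXiv:math/0612183.

\bibitem{molev} A.~I. Molev, \emph{On the algebraic structure of the Lie algebra of vector fields on the line}, Math. USSR-Sb. 62 (1989), 83--94.

\bibitem{razmyslov} Yu.~P. Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.

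\end{thebibliography}

\end{document}
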